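\documentclass[12pt,a4paper,oneside]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.2cm]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=red]{hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{prp}{Proposition}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{cor}{Corollary}[section]
\newtheorem{conj}{Conjecture}[section]

\newcommand{\R}{\mathbb R}
\newcommand{\FF}{\mathcal F}
\newcommand{\Sd}{\mathbb S^{d-1}}
\newcommand{\Bd}{\mathbf B^d}
\newcommand{\E}{\mathbb E}
\newcommand{\eps}{\varepsilon}
\newcommand{\ip}[2]{\left\langle #1,#2\right\rangle}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\supp}{supp}

\title{Polynomial and optimal bounds in Colorful Quantitative Helly theorems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that if every colorful selection from $2d$ finite families of convex sets in $\R^d$ has an intersection of diameter at least $1$, then the intersection of one of the families has diameter at least $\frac1{ed(d+1)}$. The previous bound, due to Ivanov and Nasz\'odi, was $d^{-O(d)}$. With $(2+\eps)d$ families we obtain the optimal order $d^{-1/2}$, which B\'ar\'any, Katchalski and Pach conjectured for $2d$ sets. Both results have analogues for volume. For a single family and Helly number $2d$, we obtain the bound $\frac1{4d}$ for diameter and the optimal bound $(c/\sqrt d)^d$ for volume.
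\end{abstract}

\maketitle

\section{Introduction}

By Helly's theorem, a finite family of convex sets in $\R^d$ has a common point as soon as any $d+1$ of its members do. Lov\'asz (see \cite{Bar82}) found a colorful form of this fact. Given several finite non-empty families, called \emph{colors}, a \emph{colorful selection} consists of one member of each family. If there are $d+1$ colors and every colorful selection has a common point, then so does one of the colors.

B\'ar\'any, Katchalski and Pach \cite{BKP82} asked how large the intersection must be.

\begin{prp}[Quantitative Diameter and Volume Theorems]\label{prp:BKP}
There are $\delta_d,\gamma_d>0$ with the following property. If any $2d$ or fewer members of a finite family of convex sets in $\R^d$ have an intersection of diameter (volume) at least $1$, then the whole family has an intersection of diameter at least $\delta_d$ (volume at least $\gamma_d$).
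\end{prp}

The facets of a small cube show that $2d$ cannot be lowered, here or in any colorful version. It was conjectured in \cite{BKP82} that one may take $\delta_d=c/\sqrt d$. Here and below, $c$ and $C$ are positive absolute constants unless stated otherwise. The best bounds known to us are $\delta_d=\frac1{2d^2}$, due to Almendra-Hern\'andez, Ambrus and Kendall \cite{AAK23}, and $\gamma_d=(Cd)^{-3d/2}$, due to Brazitikos \cite{Bra17a}, who refined the method of Nasz\'odi \cite{Nas16}.

Colorful versions with $2d$ colors were found only recently. The diameter part of the next statement is due to Ivanov and Nasz\'odi \cite[Theorem~1]{IN26}. The volume part is due to Ivanov \cite{Iva26}, and was known earlier with $3d$ colors \cite{DFN21}.

\begin{prp}\label{prp:old}
If every colorful selection from $2d$ colors in $\R^d$ has an intersection of diameter (volume) at least $1$, then the intersection of some color has diameter at least $\frac{1}{2d^2}(2d)^{-2d}$ (volume at least $d^{-O(d^2)}$).
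\end{prp}

Ivanov and Nasz\'odi expected the true bound for diameter to be polynomial in $d$. Our first result confirms this.

\begin{thm}[Colorful Diameter Theorem with a Polynomial Bound]\label{thm:diam}
Let $\FF_1,\dots,\FF_{2d}$ be finite non-empty families of convex sets in $\R^d$ such that the intersection of every colorful selection has diameter at least $1$. Then for some $k$,
\[
\diam\bigcap\FF_k\ge\frac1{e\,d(d+1)}.
\]
\end{thm}

The same method lowers the exponent $O(d^2)$ for volume to $O(d)$.

\begin{thm}[Colorful Volume Theorem with $2d$ Colors]\label{thm:vol}
Let $\FF_1,\dots,\FF_{2d}$ be finite non-empty families of convex sets in $\R^d$ such that the intersection of every colorful selection has volume at least $1$. Then $\vol\bigcap\FF_k\ge(3d^2)^{-d}$ for some $k$.
\end{thm}

Better bounds are known when more sets are allowed. For diameter, Brazitikos \cite{Bra17b} obtained the order $d^{-3/2}$ for one family and Helly number $Cd$. Dillon and Sober\'on \cite{DS21} reached the order $d^{-1/2}$ with a quadratic number of sets or colors. For volume, Friedland \cite{Fri26} obtained $(c/\sqrt d)^d$ for one family and Helly number $Cd$. We show that slightly more than $2d$ colors give the optimal order in both problems.

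\begin{thm}[Optimal Bounds with $(2+\eps)d$ Colors]\label{thm:opt}
Let $0<\eps\le1$ and $n\ge(2+\eps)d$, and let $\FF_1,\dots,\FF_n$ be finite non-empty families of convex sets in $\R^d$.
\begin{enumerate}
\item If the intersection of every colorful selection has diameter at least $1$, then $\diam\bigcap\FF_k\ge c\eps^3/\sqrt d$ for some $k$.
\item If the intersection of every colorful selection has volume at least $1$, then $\vol\bigcap\FF_k\ge(c\eps^2/\sqrt d)^d$ for some $k$.
\end{enumerate}
\end{thm}

A standard example shows that the dependence on $d$ cannot be improved for $n\le3d$. Let all colors equal one finite family of half-spaces that contain the unit ball and whose intersection lies in the ball of radius $2$. By \v Sid\'ak's inequality \cite{Sid67}, any $3d$ of them have an intersection of Gaussian measure at least $0.68^{3d}$. This intersection has volume at least $2^{-d}$, and hence diameter at least $c\sqrt d$.

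For one family we can do better than Theorems~\ref{thm:diam} and~\ref{thm:vol} without adding any sets. By the same example, the volume bound below is optimal up to the value of the constant.

\begin{thm}[One Family and Helly Number $2d$]\label{thm:mono}
Proposition~\ref{prp:BKP} holds with $\delta_d=\frac1{4d}$ and $\gamma_d=(30\sqrt d)^{-d}$.
\end{thm}

Our results fall short of the following statement, which would contain the conjecture of B\'ar\'any, Katchalski and Pach. Both remain open.

\begin{conj}
Theorem~\ref{thm:opt} holds for $n=2d$, with the bounds $c/\sqrt d$ and $(c/\sqrt d)^d$.
\end{conj}

Section~\ref{sec:prelim} reduces the problems to half-spaces. Theorems~\ref{thm:diam} and~\ref{thm:vol} are proved in Section~\ref{sec:2d}, Theorem~\ref{thm:opt} in Section~\ref{sec:opt}, and Theorem~\ref{thm:mono} in Section~\ref{sec:mono}. The ideas taken from earlier work are identified at the start of each of these three sections.

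\section{Half-spaces and weightings}\label{sec:prelim}

\subsection{General notation}
We write $[n]=\{1,\dots,n\}$. The Euclidean norm, unit ball and unit sphere are $|\cdot|$, $\Bd$ and $\Sd$, and $\omega_d=\vol\Bd$. The support function and the polar of a set $Q$ are $h_Q$ and $Q^\circ$. The \emph{size} of a set means its diameter or its volume, according to the statement at hand. The empty set has size zero.

\subsection{Reduction to half-spaces}
A \emph{system} is a finite list of closed half-spaces
\[
H_i=\{x\in\R^d:\ s_i(x)\ge0\},\qquad s_i(x)=b_i-\ip{a_i}{x},\quad a_i\ne0,\quad i\in[N],
\]
whose indices are partitioned into $n$ non-empty colors, subject to two conditions:
\begin{itemize}
\item the intersection $K_k$ of the $k$th color is bounded (possibly empty) for each $k\in[n]$;
\item the intersection of every colorful selection has an interior point.
\end{itemize}

It suffices to prove our theorems for systems. Indeed, fix $\eta\in(0,1)$. In the intersection of each colorful selection choose a polytope of size greater than $1-\eta$, and replace every set by the convex hull of the chosen polytopes that it contains. Next, replace each color by the finitely many half-spaces defining its members, and move all of them outward by a distance $\rho>0$. We obtain a system whose colorful selections have intersections of size greater than $1-\eta$. As $\rho\to0$, each $K_k$ decreases to a compact subset of $\bigcap\FF_k$, and its size converges to the size of that subset.

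So in each case we must find, in a given system, a colorful selection whose intersection is small compared with the largest $K_k$.

\subsection{Weightings and simplices}
A \emph{weighting} is a vector $t\in[0,\infty)^N$. It is \emph{colorful} if $\supp t$ contains at most one index of each color. Put
\[
At=\sum_it_ia_i,\qquad b(t)=\sum_it_ib_i,\qquad P(t)=\bigcap_{i\in\supp t}H_i .
\]
We call $t$ \emph{balanced} if $At=0$. If $t$ is colorful, then $P(t)$ contains the intersection of a colorful selection. For every $x\in\R^d$,
\begin{equation}\label{eq:slack}
\sum_it_is_i(x)=b(t)-\ip{At}{x}.
\end{equation}
Apply this at an interior point of each of the finitely many colorful intersections. We get constants $\alpha,\beta>0$, depending on the system, such that
\begin{equation}\label{eq:coercive}
b(t)\ge\alpha|t|-\beta|At|\qquad\text{for every colorful weighting }t.
\end{equation}

\begin{lem}\label{lem:simplex}
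Suppose that the vectors $g_i=t_ia_i$, $i\in B$, form a basis of $\R^d$, and let $z_i$, $i\in B$, be the dual basis. For $R>0$, the simplex
\[
\Delta=\Big\{x:\ s_i(x)\ge0\text{ for }i\in B,\ \ \sum_{i\in B}t_is_i(x)\le R\Big\}
\]
satisfies
\[
\diam\Delta\le2R\max_{i\in B}|z_i|,\qquad \vol\Delta=\frac{R^d}{d!\,|\det(g_i)_{i\in B}|}.
\]
If $t$ is balanced and $R\ge b(t)$, then $P(t)\subset\Delta$.
\end{lem}

\begin{proof}
The simplex $\Delta$ is a translate of $-R\conv(\{0\}\cup\{z_i:i\in B\})$. The last assertion follows from \eqref{eq:slack}.
\end{proof}

\section{Helly-type results with $2d$ colors}\label{sec:2d}

Enclosing the selected intersection in a simplex built from $d$ half-spaces with a large determinant, and closing it with $d$ further ones, is a scheme used in various forms in \cite{Nas16,AAK23,Iva26}. We optimize both groups at once. The tool for this is an exchange lemma, whose proof borrows Lov\'asz's idea of playing an extremal point against an unused color.

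\subsection{An exchange lemma}

\begin{lem}\label{lem:exchange}
Consider a system with $n\ge2d$ colors. Let $Q=-Q$ be a non-empty compact convex set such that no $K_k$ contains a translate of $Q$. Let $t$ be a balanced colorful weighting, and let $I\subset\supp t$ with $|I|\le d-1$. Then there are a balanced colorful weighting $t'$ that agrees with $t$ on $I$, and an index $j\notin I$, such that
\[
b(t')\le b(t)+1\qquad\text{and}\qquad h_Q(t'_ja_j)\ge\frac1{n-|I|}.
\]
\end{lem}

\begin{proof}
Let $T$ be the closed set of colorful weightings that use only the $n-|I|\ge d+1$ colors not represented in $I$. Let $u^0\in T$ be the part of $t$ outside $I$, and put
\[
w=Au^0,\qquad q(u)=\sum_iu_ih_Q(a_i).
\]
It suffices to find $u\in T$ with $Au=w$, $b(u)\le b(u^0)+1$ and $q(u)\ge1$. Indeed, we then replace $u^0$ by $u$ in $t$, and note that $q(u)$ has at most $n-|I|$ non-zero terms. We may assume that $q(u^0)<1$.

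For $0<\delta\le1$, minimize
\[
G(u)=b(u)-q(u)+\frac{|Au-w|^2}{2\delta}\qquad\text{over }\{u\in T:\ q(u)\le1\}.
\]
By \eqref{eq:coercive}, the part of this set where $G(u)\le b(u^0)$ is bounded uniformly in $\delta$, and it contains $u^0$. Thus minimizers exist and stay bounded.

We claim that some minimizer has $q(u)=1$. Suppose not, and take a minimizer $u$ with the smallest support. The vectors $a_i$, $i\in\supp u$, are linearly independent. Otherwise we could move $u$ along a linear dependence. The function $G$ is affine along this line and has a local minimum at $u$, so it is constant there. We could therefore move until a coordinate vanishes or $q$ reaches $1$, and both outcomes are excluded.

Hence $|\supp u|\le d$, and some color $k$ available in $T$ is not used by $u$. Put $x=(w-Au)/\delta$. Since $x+Q\not\subset K_k$, there is an index $j$ of color $k$ with $\ip{a_j}{x}+h_Q(a_j)>b_j$. Then
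\[
\frac{\partial G}{\partial u_j}(u)=b_j-h_Q(a_j)-\ip{a_j}{x}<0,
\]
so a small increase of $u_j$ decreases $G$. This contradiction proves the claim.

A minimizer with $q(u)=1$ satisfies $b(u)+|Au-w|^2/(2\delta)\le b(u^0)+1$. Any limit point of such minimizers as $\delta\to0$ is the required weighting.
\end{proof}

\begin{cor}\label{cor:span}
A system with $n\ge2d$ colors has a balanced colorful weighting $t$ such that the vectors $t_ia_i$ span $\R^d$.
\end{cor}

\begin{proof}
Start with $t=0$ and $I=\emptyset$. While $|I|<d$, apply Lemma~\ref{lem:exchange} with a long centered segment $Q$ orthogonal to all $a_i$, $i\in I$, and add $j$ to $I$. The vectors $t_ia_i$, $i\in I$, remain linearly independent.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:diam}}
Consider a system with $2d$ colors, and let $D>\max_k\diam K_k$. Maximize
\[
|\det(t_ia_i)_{i\in B}|\;e^{-b(t)}
\]
over all balanced colorful weightings $t$ and all $d$-element sets $B\subset[N]$. By \eqref{eq:coercive} and Corollary~\ref{cor:span}, the maximum is attained and is positive. Comparing a maximizer $t$ with its multiples gives $b(t)=d$. Let $z_i$, $i\in B$, be the basis dual to $t_ia_i$, $i\in B$.

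Fix $i\in B$. Apply Lemma~\ref{lem:exchange} with $I=B\setminus\{i\}$, taking for $Q$ the centered segment of length $D$ parallel to $z_i$. We obtain $t'$ and $j$ with
\[
|\ip{t'_ja_j}{z_i}|\ge\frac{2|z_i|}{D(d+1)}.
\]
Passing from $(t,B)$ to $(t',I\cup\{j\})$ multiplies the absolute value of the determinant by the left-hand side. It multiplies the exponential factor by at least $1/e$. By maximality, the left-hand side is at most $e$, so $|z_i|\le eD(d+1)/2$.

Lemma~\ref{lem:simplex} with $R=d$ now gives $\diam P(t)\le e\,d(d+1)D$. Letting $D$ decrease to $\max_k\diam K_k$ completes the proof. \qed

\subsection{Proof of Theorem~\ref{thm:vol}}
Consider a system with $2d$ colors, and let $V>\max_k\vol K_k$. For $|I|=d-1$, let $W(t,I)$ be the $(d-1)$-dimensional volume of the parallelotope spanned by the vectors $g_i=t_ia_i$, $i\in I$. For $d=1$ this volume is $1$. Choose a balanced colorful weighting $t$ and a set $I$ that maximize $W(t,I)e^{-b(t)}$. As before, the maximum exists, $W=W(t,I)$ is positive, and $b(t)=d-1$.

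Let $u$ be a unit vector orthogonal to the $g_i$, and let $z_i$, $i\in I$, be the basis of $u^\perp$ dual to them. Put
\[
Q=\conv\Big(\{\pm\lambda u\}\cup\Big\{\pm\frac{z_i}{3(d+1)}:\ i\in I\Big\}\Big),
\]
where $\lambda>0$ is chosen so that
\[
\vol Q=\frac{2^d\lambda}{d!\,W\,(3(d+1))^{d-1}}=V.
\]
No $K_k$ contains a translate of $Q$. So Lemma~\ref{lem:exchange} gives $t'$ and a vector $g=t'_ja_j$ with $b(t')\le d$ and $h_Q(g)\ge\frac1{d+1}$.

Suppose that $|\ip{g}{z_i}|\ge3$ for some $i\in I$. Then replacing $g_i$ by $g$ multiplies $W$ by at least $3>e$, as one sees by projecting onto $u^\perp$. This contradicts maximality. Hence $\lambda|\ip gu|\ge\frac1{d+1}$, and the vectors $g_i$ together with $g$ have absolute determinant at least $W/(\lambda(d+1))$. By Lemma~\ref{lem:simplex},
\[
\vol P(t')\le\frac{d^d\lambda(d+1)}{d!\,W}\le\Big(\frac{3d(d+1)}2\Big)^dV\le(3d^2)^dV.
\]
Letting $V$ decrease to $\max_k\vol K_k$ completes the proof. \qed

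\section{The optimal order with $(2+\eps)d$ colors}\label{sec:opt}

A simplex containing the unit ball has diameter at least $d$, so the order $\sqrt d$ requires a different certificate. We use a zonotope that contains a large ball, and we measure it by the volume of its Minkowski difference with that ball.

The convexity of such volumes in the length of each generator is a key observation of Reis and Rothvoss \cite{RR26} in their work on $\ell_1$ sparsifiers. Friedland \cite{Fri26} controls the support of a spectral sparsifier through the second variation of a penalized objective, and we follow this general strategy. Our penalty is designed to do two things at once: it bounds the support by little more than $2d$, and it charges nothing, to first order, for bringing in a new half-space.

\subsection{Eroded zonotopes}
For $v\in\R^N$ and $r\in\R$, put
\[
\varphi_v(u)=\frac12\sum_iv_i|\ip{a_i}{u}|,\qquad
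M(v,r)=\{x:\ \ip xu\le\varphi_v(u)-r\ \text{ for all }u\in\Sd\},
\]
and $V(v,r)=\vol M(v,r)$. The set $M(v,r)$ is compact, convex and symmetric about the origin. If $V(v,r)>0$, then $\varphi_v>r$ on $\Sd$. The function $V$ is upper semicontinuous and positively homogeneous of degree $d$. By the Brunn--Minkowski inequality, it is log-concave.

\begin{lem}\label{lem:V}
The function $V$ is convex in each variable $v_i$ separately. At a point where $V>0$, it is differentiable, and
\[
\frac{\partial\log V}{\partial v_i}=h_E(a_i),\qquad\frac{\partial\log V}{\partial r}=-\nu(\Sd).
\]
Here $\nu$ is the surface area measure of $M=M(v,r)$ divided by $V$, and $E$ is the zonoid with
\[
h_E(a)=\frac12\int_{\Sd}|\ip au|\,d\nu(u).
\]
In other words, $E=\Pi M/V$, where $\Pi M$ is the projection body of $M$.
\end{lem}

\begin{proof}
Let a line parallel to $a_i$ meet $M$ in a segment of length $l$, and let $\delta>0$. If $v_i$ is changed by $\pm\delta$, the line meets the new set in a segment of length at least $l\pm\delta|a_i|$. By Fubini's theorem, $V$ is midpoint convex in $v_i$. Being monotone in $v_i$, it is convex in $v_i$.

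Aleksandrov's lemma \cite[Lemma~7.5.3]{Sch14} states the following. If $f>0$ and $g$ are continuous on $\Sd$, then the derivative at $\delta=0$ of the volume of $\{x:\ip xu\le f(u)+\delta g(u)\text{ for all }u\in\Sd\}$ is the integral of $g$ against the surface area measure of the body at $\delta=0$. This gives all directional derivatives of $V$, and they are linear in the direction. Since $\log V$ is concave, differentiability follows.
\end{proof}

The next lemma limits the number of directions in which such a function can be strongly curved.

\begin{lem}\label{lem:dim}
Let $f$ be a positive log-concave function on a ball centered at the origin of $\R^m$. Assume that $f(0)=1$, and that $f$ is convex in each variable and differentiable at $0$. Let $X\subset\R^m$ be a linear subspace such that
\[
\log f(\xi)+\log f(-\xi)\le-|\xi|^2+o(|\xi|^2)\qquad\text{as }\xi\to0\text{ in }X.
\]
Then $\dim X\le|\nabla f(0)|^2$.
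\end{lem}

\begin{proof}
Let $\eta$ be uniformly distributed on the sphere of a small radius $\delta$. Given the absolute values of its coordinates, their signs are independent and symmetric. So convexity in each variable gives $\E f(\eta)\ge1$. Since $f(\eta)-1=\ip{\nabla f(0)}{\eta}+o(\delta)$, expanding the logarithm yields
\[
\E\log f(\eta)=\E(f(\eta)-1)-\tfrac12\E(f(\eta)-1)^2+O(\delta^3)\ge-\frac{\delta^2}{2m}|\nabla f(0)|^2+o(\delta^2).
\]
The orthogonal projection $\xi$ of $\eta$ onto $X$ is the midpoint of $\eta$ and its reflection in $X$, and this reflection has the same law as $\eta$. By log-concavity and the symmetry of the law of $\xi$,
\[
\E\log f(\eta)\le\E\log f(\xi)\le-\frac{\delta^2}{2m}\dim X+o(\delta^2).
\]
Compare the two estimates and let $\delta\to0$.
\end{proof}

\subsection{An extremal weighting}
Discarding colors preserves the hypotheses of Theorem~\ref{thm:opt}. So we consider a system with $n=\lceil(2+\eps)d\rceil\le3d$ colors. Set
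\[
\theta=\frac\eps{12},\qquad\kappa=\frac{\eps d}4,\qquad L=\frac4{\theta^2},\qquad
p(y)=\begin{cases}\theta y^2/2,&0\le y\le2,\\ \log(1/\theta),&2<y\le\log L.\end{cases}
\]
We maximize
\[
\Phi(t,y,r)=\log V(v,r)+\kappa\log r-b(t)-\sum_ip(y_i),\qquad\text{where }v_i=e^{y_i}t_i,
\]
over balanced colorful weightings $t$, vectors $y\in[0,\log L]^N$ and numbers $r\ge0$.

The function $\Phi$ is upper semicontinuous, and by Corollary~\ref{cor:span} it is not identically $-\infty$. Where it is finite, we have $r=O(|t|)$ and $V=O(|t|^d)$, while $b(t)\ge\alpha|t|$ by \eqref{eq:coercive}. Hence the maximum is attained.

Fix a maximizer $(t,y,r)$, and let $M,V,\nu,E$ be as in Lemma~\ref{lem:V} at the point $(v,r)$. Put $S=\supp t$. Then $r>0$, the vectors $a_i$, $i\in S$, span $\R^d$, and $y_i=0$ for $i\notin S$. For $i\in S$, put
\[
\ell_i=v_ih_E(a_i)=\frac{\partial\Phi}{\partial y_i}\Big|_{p\equiv0}=v_i\frac{\partial\log V}{\partial v_i}>0 .
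\]
Scaling $(t,r)$, varying $r$ alone, and Euler's identity for $V$ give, in turn,
\begin{equation}\label{eq:first}
b(t)=d+\kappa,\qquad r\,\nu(\Sd)=\kappa,\qquad\sum_{i\in S}\ell_i=d+\kappa.
\end{equation}

\begin{lem}\label{lem:count}
Some color is not represented in $S$.
\end{lem}

\begin{proof}
Call $i\in S$ \emph{heavy} if $y_i>2$, and \emph{light} otherwise. By convexity in $v_i$,
\begin{equation}\label{eq:tangent}
\text{multiplying $v_i$ by $\lambda>0$ multiplies $V$ by at least $1+\ell_i(\lambda-1)$.}
\end{equation}

Let $i$ be heavy. Setting $y_i$ to zero multiplies $V$ by at least $1-\ell_i$ and lowers the penalty by $\log(1/\theta)$. By maximality,
\begin{equation}\label{eq:heavy}
1\le\ell_i+\theta\qquad\text{for heavy }i.
\end{equation}

Let $i$ be light. On $[0,2]$ we have $\partial\Phi/\partial y_i=\ell_i-\theta y_i$, so $y_i\neq0$. If $y_i=2$, then $\ell_i\ge2\theta$. By \eqref{eq:tangent}, raising $y_i$ to $\log L$ would then multiply $V$ by at least
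\[
1+2\theta\Big(\frac L{e^2}-1\Big)=1-2\theta+\frac8{e^2\theta}>\frac1\theta,
\]
and this would increase $\Phi$. Thus $0<y_i<2$ and $\ell_i=\theta y_i$.

We now vary the light indices together. Let $S_0$ be the set of them. For a small vector $\xi\in\R^{S_0}$ and $i\in S_0$, put
\[
\tau_i=\frac{\xi_i}{y_i\sqrt{\theta(1+y_i)}},\qquad t_i(\xi)=t_i(1+\tau_i),\qquad v_i(\xi)=v_i\big(1+(1+y_i)\tau_i\big).
\]
All other coordinates, and $r$, stay fixed. The weighting $t(\xi)$ is balanced when $\xi$ lies in a certain linear subspace $X$ with $\dim X\ge|S_0|-d$. The corresponding values of $y$ are
\[
y_i(\xi)=\log\frac{v_i(\xi)}{t_i(\xi)}=y_i+y_i\tau_i-\tfrac12y_i(y_i+2)\tau_i^2+O(|\xi|^3).
\]
They remain in $(0,2)$, and therefore
\[
p(y_i(\xi))+p(y_i(-\xi))-2p(y_i)=-\theta y_i^2(1+y_i)\tau_i^2+O(|\xi|^3)=-\xi_i^2+O(|\xi|^3).
\]
Put $f(\xi)=V(v(\xi),r)/V$. For $\xi\in X$, add the inequalities stating that the values of $\Phi$ at $\xi$ and at $-\xi$ do not exceed the maximum. Since $b$ is linear, we obtain
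\[
\log f(\xi)+\log f(-\xi)+|\xi|^2\le O(|\xi|^3).
\]
Moreover,
\[
\Big(\frac{\partial f}{\partial\xi_i}(0)\Big)^2=\frac{\ell_i^2(1+y_i)^2}{\theta y_i^2(1+y_i)}=\theta(1+y_i)=\ell_i+\theta.
\]
Lemma~\ref{lem:dim} now gives $|S_0|\le d+\sum_{i\in S_0}(\ell_i+\theta)$, which is also true if $S_0$ is empty. Adding \eqref{eq:heavy} over the heavy indices, and using \eqref{eq:first} and $|S|\le3d$, we conclude that
\[
|S|\le d+\sum_{i\in S}(\ell_i+\theta)\le2d+\kappa+3d\theta=2d+\frac{\eps d}2<n.\qedhere
\]
\end{proof}

\begin{lem}\label{lem:free}
If the color $k$ is not represented in $S$, then $K_k$ contains a translate of $E$.
\end{lem}

\begin{proof}
With $y$ and $r$ fixed, $\partial\Phi/\partial t_i=e^{y_i}h_E(a_i)-b_i$. The derivative of $\Phi$ vanishes in every direction $\zeta$ supported on $S$ with $A\zeta=0$. Hence there is a point $x\in\R^d$ such that
\[
e^{y_i}h_E(a_i)-b_i=-\ip{a_i}{x}\qquad\text{for all }i\in S.
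\]
Let $j$ have color $k$, and write $a_j=\sum_{i\in S}\zeta_ia_i$. Increase $t_j$ from $0$ to a small $\delta>0$, and decrease each $t_i$, $i\in S$, by $\delta\zeta_i$. The weighting remains balanced and colorful, so the derivative of $\Phi$ in this direction is non-positive:
\[
0\ge h_E(a_j)-b_j+\sum_{i\in S}\zeta_i\ip{a_i}{x}=h_E(a_j)-b_j+\ip{a_j}{x}.
\]
Thus $x+E\subset H_j$ for every $j$ of color $k$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:opt}}
By Lemmas~\ref{lem:count} and~\ref{lem:free}, some $K_k$ contains a translate of $E$. We compare $E$ with $P=P(t)$. For $x,x'\in P$, the identity \eqref{eq:slack} gives
\begin{equation}\label{eq:certificate}
\varphi_v(x-x')\le\frac L2\sum_it_i\big(s_i(x)+s_i(x')\big)=L(d+\kappa).
\end{equation}

(1) Since $\varphi_v(u)\ge r|u|$, it follows from \eqref{eq:certificate} and \eqref{eq:first} that
\[
\diam P\le\frac{L(d+\kappa)}r=\frac{L(d+\kappa)}\kappa\,\nu(\Sd)\le\frac{5L}\eps\,\nu(\Sd).
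\]
The average of $|u_1|$ over $\Sd$ is at least $\sqrt{2/(\pi d)}$. Averaging the width $2h_E$ over the sphere therefore gives $\diam E\ge\sqrt{2/(\pi d)}\,\nu(\Sd)$. As $L=576\eps^{-2}$, we get
\[
\diam P\le C\eps^{-3}\sqrt d\,\diam K_k.
\]

(2) Since $h_M\le\varphi_v$, the bound \eqref{eq:certificate} shows that $P-P\subset2Ld\,M^\circ$. By the Brunn--Minkowski inequality, $\vol P\le(Ld)^d\vol M^\circ$. We use the Blaschke--Santal\'o inequality, Petty's projection inequality (see \cite[Chapter~10]{Sch14} for both), and Reisner's inequality for zonoids \cite{Rei86}. In our notation they read
\[
V\vol M^\circ\le\omega_d^2,\qquad
\frac{\vol E^\circ}{V}=V^{d-1}\vol(\Pi M)^\circ\le\Big(\frac{\omega_d}{\omega_{d-1}}\Big)^d,\qquad
\vol E\,\vol E^\circ\ge\frac{4^d}{d!}.
\]
Since $\omega_d^2\le(C/d)^d$ and $\omega_d/\omega_{d-1}\le C/\sqrt d$, they yield
\[
\vol P\le(Ld)^d\,\omega_d^2\Big(\frac{\omega_d}{\omega_{d-1}}\Big)^d\frac{d!}{4^d}\vol E\le\big(C\eps^{-2}\sqrt d\big)^d\vol K_k.
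\]
This completes the proof of Theorem~\ref{thm:opt}. \qed

\section{One family}\label{sec:mono}

For one family, the intersection $K$ is a single fixed body. This lets us replace the maximum of an affine function on $K$ by its logarithmic Laplace transform, a device familiar from the work of Klartag \cite{Kla06}. The volume estimate then uses a Dvoretzky--Rogers type selection of John contact points, as in \cite{Nas16}.

\subsection{Exponential measures on a convex body}
For an affine function $f$ and a convex body $K$, let $\pi_f$ be the probability measure on $K$ with density proportional to $e^f$. Both parts of the next lemma are classical (compare \cite{Fra97} and \cite{KPB61}). We include the short proofs.

\begin{lem}\label{lem:gibbs}
\begin{enumerate}
\item $\max_Kf\le\int f\,d\pi_f+d$.
\item Let $s$ be a non-constant affine function that is non-negative on $K$, and put $m=\int s\,d\pi_f$. Then $\int e^{\tau s}\,d\pi_f\le\frac1{1-\tau m}$ for every $\tau<1/m$.
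\end{enumerate}
\end{lem}

\begin{proof}
(1) We may assume that $0\in K$ and $\max_Kf=f(0)=0$. Then $\int_{\lambda K}e^f=\lambda^d\int_Ke^{\lambda f}$ is non-decreasing in $\lambda>0$. Its logarithmic derivative at $\lambda=1$ is $d+\int f\,d\pi_f$.

(2) By Pr\'ekopa's theorem, $s$ has a log-concave density $\rho$ under $\pi_f$, with bounded support in $[0,\infty)$. Let $\rho_0$ be the exponential density with mean $m$. The set $\{\rho>\rho_0\}$ is a bounded interval of positive length. Let $l$ be the affine function that agrees with $e^{\tau x}$ at its endpoints. Then $(e^{\tau x}-l)(\rho-\rho_0)\le0$ on $[0,\infty)$, and $\int l\,(\rho-\rho_0)=0$. Hence $\int e^{\tau x}\rho\le\int e^{\tau x}\rho_0=\frac1{1-\tau m}$.
\end{proof}

In particular, if $x$ is the barycenter of $\pi_f$ and $s$ is as in (2), then
\begin{equation}\label{eq:step}
\int_Ke^{f+\tau s}\le2\int_Ke^f\qquad\text{for }\tau=\frac1{2s(x)}.
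\end{equation}

\subsection{Proof of Theorem~\ref{thm:mono}}
Apply the reduction of Section~\ref{sec:prelim} to $2d$ copies of the family. We obtain one list of half-spaces $H_i$, $i\in[N]$, with bounded intersection $K$. By Helly's theorem, the half-spaces had a common point before they were moved outward, so $K$ is a convex body. We must select at most $2d$ of them with a small intersection.

Over all $d$-element sets $B\subset[N]$ and weights $t_i\ge0$, $i\in B$, maximize
\[
\Psi=\frac{|\det(t_ia_i)_{i\in B}|}{\int_Ke^f},\qquad\text{where }f=\sum_{i\in B}t_is_i.
\]
By Jensen's inequality, the denominator grows exponentially in $|t|$. So the maximum is attained, and it is positive. Fix a maximizer. Differentiating in $t_i$ gives $\int t_is_i\,d\pi_f=1$ for each $i\in B$. By Lemma~\ref{lem:gibbs}(1), $f\le2d$ on $K$.

By linear programming duality and Carath\'eodory's theorem for cones, the inequality $f\le2d$ already holds on the intersection of at most $d$ of the half-spaces. Together with the half-spaces indexed by $B$, this gives at most $2d$ half-spaces. Their intersection $P$ lies in the simplex $\Delta$ of Lemma~\ref{lem:simplex} with $R=2d$.

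\smallskip
\emph{Diameter.} Let $z_i$, $i\in B$, be the basis dual to $t_ia_i$, $i\in B$. Fix $i\in B$, put $f_i=f-t_is_i$, and let $x_i$ be the barycenter of $\pi_{f_i}$. Lemma~\ref{lem:gibbs}(2), applied to $t_is_i$ with $\tau=-1$, gives $\int_Ke^{f_i}\le\frac12\int_Ke^f$.

Take any $j\notin B\setminus\{i\}$, and replace $i$ by $j$ with the weight $1/(2s_j(x_i))$. By \eqref{eq:step}, the denominator of $\Psi$ does not increase. By maximality, neither does the numerator, which means that
\[
|\ip{a_j}{z_i}|\le2s_j(x_i).
\]
For $j\in B\setminus\{i\}$ the left-hand side is zero, so this holds for all $j\in[N]$. Thus $x_i\pm z_i/2\in K$, and $|z_i|\le\diam K$. Lemma~\ref{lem:simplex} gives $\diam P\le4d\diam K$.

\smallskip
\emph{Volume.} An affine change of coordinates multiplies $\Psi$ by a constant, so we may assume that $\Bd$ is the ellipsoid of largest volume in $K$. By John's theorem (see \cite[Chapter~10]{Sch14}), there are half-spaces in our list, normalized so that $|a_j|=b_j=1$, and weights $c_j>0$ with
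\[
\sum_jc_ja_j=0,\qquad\sum_jc_j\,a_j\otimes a_j=\mathrm{Id},\qquad\sum_jc_j=d.
\]
We build a competitor for $\Psi$ in $d$ steps. Suppose that $m<d$ weighted half-spaces have been chosen, with linearly independent normals spanning a subspace $U$. Let $g$ be the weighted sum of their functions $s_j$, and let $x$ be the barycenter of $\pi_g$. Then
\[
\sum_jc_j\operatorname{dist}(a_j,U)\ge\sum_jc_j\operatorname{dist}(a_j,U)^2=d-m,\qquad\sum_jc_js_j(x)=d.
\]
So some $j$ satisfies $\operatorname{dist}(a_j,U)/s_j(x)\ge(d-m)/d$. Add it with the weight $1/(2s_j(x))$. The volume of the parallelotope spanned by the weighted normals is multiplied by at least $(d-m)/(2d)$. By \eqref{eq:step}, the integral is multiplied by at most $2$. After $d$ steps we find that
\[
\max\Psi\ge\frac{d!}{(4d)^d\vol K}\ge\frac1{(4e)^d\vol K}.
\]
Since $f\ge0$ on $K$, the maximizer satisfies $|\det(t_ia_i)_{i\in B}|\ge(4e)^{-d}$. Finally, $\vol K\ge\omega_d\ge(2/\sqrt d)^d$, and Lemma~\ref{lem:simplex} gives
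\[
\vol P\le\frac{(2d)^d(4e)^d}{d!}\le(8e^2)^d\le(4e^2\sqrt d)^d\vol K\le(30\sqrt d)^d\vol K.
\]
This completes the proof of Theorem~\ref{thm:mono}. \qed

\end{document}
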